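\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt} \vspace*{5mm}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\adj}{{\rm adj}}

\begin{document}

\title{Nearly balanced permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation of $[n]$ is {\em $k$-balanced} if it contains each of the $k!$ patterns of length $k$ exactly $\binom{n}{k}/k!$ times.
Beniamini, Lavee and Linial proved that for $k \ge 4$ some pattern count always misses this value by $\Omega(n^{k-1})$.
They showed that this order is attained for $k=4$ and left open whether it is attained for any larger $k$.

We prove that it is attained for every $k$, by an explicit construction that applies to all large $n$ and has relative error $O(k^3/n)$.
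For $k=4$ we also find the leading constant: the smallest possible deviation is $(1+o(1))n^3/720$.

\vspace*{3mm}
\noindent
{\bf AMS subject classifications:} 05A05, 05B30, 60C05\\
{\bf Keywords:} permutation pattern; balanced permutation; quasirandom permutation; enriched $P$-partition
\end{abstract}

\section{Introduction}

Write $S_n$ for the set of permutations of $[n]=\{1,\ldots,n\}$. An {\em occurrence} of a pattern $\tau \in S_k$ in $\pi \in S_n$
is a set of $k$ positions at which the values of $\pi$ have the same relative order as those of $\tau$.
Let $N(\tau,\pi)$ be the number of occurrences. Its average over $\tau$ is $\binom{n}{k}/k!$, and $\pi$ is {\em $k$-balanced}
if all $k!$ counts are equal. To measure how close one can get to this, define
$$
\rho(n,k)=\min_{\pi \in S_n}\,\max_{\tau \in S_k}\left|N(\tau,\pi)-\frac{1}{k!}\binom{n}{k}\right|\;.
$$
We also use the normalized counts $R(\tau,\pi)=k!N(\tau,\pi)/\binom{n}{k}$ and the smallest relative error
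$\eta(n,k)=k!\rho(n,k)/\binom{n}{k}$.

Balanced permutations are the design-theoretic counterpart of quasirandom permutations. Kr\'al' and Pikhurko \cite{KP-2013}, settling a
conjecture of Graham, proved that a sequence of permutations is quasirandom once its patterns of length four are asymptotically equally frequent.
Cooper and Petrarca \cite{CP-2008} asked when the frequencies can be exactly equal. Beniamini, Lavee and Linial \cite{BLL-2025} gave the answer:
the obvious divisibility conditions suffice for $k \le 3$, while no $k$-balanced permutation exists for $k \ge 4$.
They then considered $\rho(n,k)$ and showed that for fixed $k \ge 4$,
\begin{equation}\label{e:known}
\Omega(n^{k-1}) \le \rho(n,k) \le O(n^{k-1/2})\;,
\end{equation}
the upper bound coming from a random permutation. For $k=4$ they matched the lower bound, up to a constant factor, with an infinite family
based on the Erd\H{o}s--Szekeres permutation. They posed the tightness of the lower bound for $k \ge 5$ as an open problem.

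Our first result solves this problem, with estimates that are uniform in $k$.
\begin{theorem}\label{t:1}
For every fixed $k \ge 4$ we have $\rho(n,k)=\Theta(n^{k-1})$. More precisely, there are absolute constants $c,C>0$ such that for all $n \ge k \ge 4$,
$$
\eta(n,k) \ge c\min\left\{1,\frac{k^{5/2}}{n}\right\}\;, \qquad \mbox{and if $n \ge Ck^3$ then} \quad \eta(n,k) \le \frac{Ck^3}{n}\;.
$$
\end{theorem}
In particular, all patterns of length $k$ can be made asymptotically equally frequent if $k=o(n^{1/3})$, and this is possible only if $k=o(n^{2/5})$.
In the smallest case we go further and determine the asymptotic value.
\begin{theorem}\label{t:2}
$\rho(n,4)=\left(\frac{1}{720}+o(1)\right)n^3$.
\end{theorem}

The lower bounds develop the argument of \cite{BLL-2025}, which expresses the square of $N(12,\pi)$ through other pattern counts.
The exponent $2/5$ is the one found by Pinsky \cite{pinsky-2006} for the second moment of the number of increasing subsequences of a random permutation.
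The upper bound in Theorem \ref{t:1} uses a grid, as does the Erd\H{o}s--Szekeres permutation, but every second row and every second column is reversed.
Reversing blocks to cancel the bias of pairs within a block was used by Yuster \cite{yuster-2020} for perfect sequence covering arrays.
Here it allows us to count patterns by a formula of Stembridge \cite{stembridge-1997}.
The upper bound in Theorem \ref{t:2} needs a different construction, based on sampling from a rapidly oscillating density.

Section 2 contains both lower bounds. Sections 3 and 4 complete the proofs of Theorems \ref{t:1} and \ref{t:2}, respectively,
and Section 5 states the questions that remain.

\section{Lower bounds}

Suppose that $|R(\tau,\pi)-1| \le \epsilon$ for all $\tau \in S_k$. Then the same holds for every shorter pattern $\sigma \in S_j$.
Indeed, double counting gives
$$
\binom{n-j}{k-j}N(\sigma,\pi)=\sum_{\tau \in S_k}N(\sigma,\tau)N(\tau,\pi)\;.
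$$
Dividing this identity by its average over $\pi \in S_n$ shows that $R(\sigma,\pi)$ is a convex combination of the $R(\tau,\pi)$.

\begin{lemma}\label{l:21}
There is an absolute $c>0$ such that $\eta(n,k) \ge c\min\{1,k^{5/2}/n\}$ for all $n \ge k \ge 4$.
\end{lemma}
\Proof
Let $\pi$ attain $\epsilon=\eta(n,k)$. We may assume that $\epsilon \le 1/2$. Put $\ell=\lfloor k/2 \rfloor \ge 2$ and let $Z=N(12\cdots\ell,\cdot)$
count increasing subsequences of length $\ell$. Classifying ordered pairs of these by the pattern of their union, we see that $Z^2$ is a nonnegative
linear combination of counts of patterns of length at most $k$. With expectations taken over a uniformly random permutation, it follows that
$$
(1-\epsilon)\E[Z^2] \le Z(\pi)^2 \le (1+\epsilon)^2\E[Z]^2\;.
$$
Hence ${\rm Var}(Z)/\E[Z]^2 \le 7\epsilon$.

To bound the variance, generate the random permutation from independent uniform points $P_1,\ldots,P_n$ of $[0,1]^2$.
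Let $X_1<\cdots<X_\ell$ and $Y_1<\cdots<Y_\ell$ be two independent lists of uniform order statistics, and let $h$ be the density of $(X_i,Y_i)$ for a
uniformly random $i \in [\ell]$. Given $P_1$, the points $P_1,\ldots,P_\ell$ form an increasing pattern with probability $h(P_1)/\ell!$. Therefore
$\E[Z\,|\,P_j]/\E[Z]=1+(\ell/n)(h(P_j)-1)$, and Bessel's inequality gives
$$
\frac{{\rm Var}(Z)}{\E[Z]^2} \ge \frac{\ell^2}{n}\|h-1\|_2^2\;.
$$
Since ${\rm Var}(X_i) \le 1/(4\ell+8)$, we have $\int (x-y)^2h \le 1/(2\ell+4)$. This is at most $1/8$, whereas $\int (x-y)^2=1/6$, so $\|h-1\|_2 \ge 1/24$.
Moreover, by Markov's inequality at least half of the mass of $h$ lies in the strip $|x-y| \le \ell^{-1/2}$, whose area is at most $2\ell^{-1/2}$.
By Cauchy--Schwarz, $\|h-1\|_2^2=\|h\|_2^2-1 \ge \sqrt{\ell}/8-1$. The two bounds together give $\|h-1\|_2^2=\Omega(\sqrt{\ell})$, as needed.
\qed

For a pair of positions $\{i,j\}$ in a permutation, let $s_{ij}=-1$ if they form an inversion and $s_{ij}=1$ otherwise. For $\tau \in S_4$ define
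$$
w(\tau)=s_{12}s_{34}+s_{13}s_{24}+s_{14}s_{23}\;.
$$
The values of $w$ are listed in Figure \ref{f:1}. They satisfy $\sum_\tau w(\tau)=0$ and $\sum_\tau |w(\tau)|=40$.

\begin{lemma}\label{l:22}
$\rho(n,4) \ge n^3/720-O(n^2)$.
\end{lemma}
\Proof
Let $\pi$ attain $\rho=\rho(n,4)$. We may assume that $\rho \le n^3$, so $R(\sigma,\pi)=1+O(1/n)$ for all patterns of length at most four.
In particular, the sum $T=\sum_{i<j}s_{ij}$ over all pairs of positions of $\pi$ is $O(n)$. Expanding its square gives
$$
T^2=\binom{n}{2}+\sum_{\sigma \in S_3}w'(\sigma)N(\sigma,\pi)+2\sum_{\tau \in S_4}w(\tau)N(\tau,\pi)\;,
$$
where $w'$ equals $6$ on the two monotone patterns and $-2$ on the other four. The sum over $S_3$ is therefore $n^3/9+O(n^2)$.
As $w$ sums to zero, the last term has absolute value at most $80\rho$. Thus $80\rho \ge n^3/9-O(n^2)$.
\qed

\section{The general upper bound}

In this section we assume that $n/k^3$ exceeds a sufficiently large absolute constant. All implied constants are absolute.

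For $\sigma \in S_j$, call a sequence of positive integers $x_1 \le \cdots \le x_j$ {\em $\sigma$-admissible} if, whenever $x_s=x_{s+1}$,
the common value is even when $\sigma(s)<\sigma(s+1)$ and odd when $\sigma(s)>\sigma(s+1)$.
Equivalently, $\sigma$ increases along each constant run of even value and decreases along each constant run of odd value.
Let $A_m(\sigma)$ be the number of $\sigma$-admissible sequences with entries in $[m]$.
These sequences are the enriched $P$-partitions of a labeled chain. Stembridge \cite[Theorem 4.1]{stembridge-1997} proved that
if $\sigma$ has $p$ peaks, that is, indices $1<s<j$ with $\sigma(s-1)<\sigma(s)>\sigma(s+1)$, then
\begin{equation}\label{e:stem}
\sum_{h \ge 0}A_{2h}(\sigma)t^h=\frac{2^{2p+1}t^{p+1}(1+t)^{j-1-2p}}{(1-t)^{j+1}}\;.
\end{equation}
The same numbers govern shelf shuffling, and the next lemma is close to estimates of Diaconis, Fulman and Holmes \cite{DFH-2013}.

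\begin{lemma}\label{l:31}
If $m \ge 4j$ is even and $\sigma \in S_j$, then $\left|\ln\left(j!A_m(\sigma)/m^j\right)\right| \le 4j^3/m^2$.
\end{lemma}
\Proof
Let $h=m/2$ and let $J$ be $p+1$ plus a binomial random variable with parameters $j-1-2p$ and $1/2$. Then $1 \le J \le j$, and
$Y=(j+1)/2-J$ is a sum of at most $j$ independent uniform elements of $\{\pm 1/2\}$. By (\ref{e:stem}), $A_m(\sigma)=2^j\,\E\binom{h+j-J}{j}$, so
$$
\frac{j!A_m(\sigma)}{m^j}=\E\prod_{s=1}^j\left(1+\frac{s-J}{h}\right)\;.
$$
Here $|s-J| \le j \le h/2$ and $\sum_s(s-J)=jY$. The right side is thus at most $\E[e^{jY/h}] \le e^{j^3/(8h^2)}$.
As $1+u \ge e^{u-u^2}$ for $|u| \le 1/2$, it is at least $e^{-j^3/h^2}\E[e^{jY/h}] \ge e^{-j^3/h^2}$.
\qed

A {\em cell} is a pair $(x,y)$ of positive integers, with column $x$ and row $y$. We order the cells in two ways.
The first order goes through the columns from left to right, moving up the even columns and down the odd ones.
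The second order is defined in the same way with the two coordinates interchanged.
A finite set $G$ of cells defines a permutation $\pi_G$: the first order gives the positions and the second gives the values.

Let $u=\lceil \sqrt{n}/2 \rceil$ and $v=\lceil \sqrt{u^2-n/4}\,\rceil=O(n^{1/4})$, and put $a=2(u+v)$ and $b=2(u-v)$.
Then $a$ and $b$ are even, both equal $\sqrt{n}+O(n^{1/4})$, and
$$
n=ab+d \qquad \mbox{with} \quad 0 \le d \le 8v=O(n^{1/4})\;.
$$
Set $M_j=(ab)^j/j!^2$, so that $M_{j-1}=j^2M_j/(ab)$.

\begin{lemma}\label{l:32}
Let $G=[a]\times[b]$. For $1 \le j \le k$ and $\sigma \in S_j$ we have $N(\sigma,\pi_G)=(1+O(k^3/n))M_j$.
\end{lemma}
\Proof
The case $j=1$ is trivial. Given weakly increasing sequences $x \in [a]^j$ and $y \in [b]^j$, consider the cells $z_s=(x_s,y_{\sigma(s)})$.
Each occurrence of $\sigma$, listed in the first order, has this form for a unique pair $(x,y)$.
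If $x_s=x_{s+1}$ and $z_s \ne z_{s+1}$, then $z_s$ is below $z_{s+1}$ exactly when $\sigma(s)<\sigma(s+1)$.
Hence $z_1,\ldots,z_j$ increase strictly in the first order if and only if $x$ is $\sigma$-admissible and $z_s \ne z_{s+1}$ for all $s$.
In that case the cells are distinct, and by symmetry they increase in the second order as prescribed by $\sigma$ if and only if $y$ is $\sigma^{-1}$-admissible.

So $N(\sigma,\pi_G)$ equals $A_a(\sigma)A_b(\sigma^{-1})$ minus the number of admissible pairs $(x,y)$ with $z_s=z_{s+1}$ for some $s$.
The product is $(1+O(k^3/n))M_j$ by Lemma \ref{l:31}. For a fixed $s$, deleting $z_{s+1}$ maps the pairs with $z_s=z_{s+1}$ injectively to
admissible pairs for one fixed pattern of length $j-1$. By Lemma \ref{l:31} again, the number subtracted is $O(jM_{j-1})=O(k^3/n)M_j$.
\qed

It remains to insert $d$ more cells without spoiling the estimate.
\begin{lemma}\label{l:33}
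$\eta(n,k)=O(k^3/n)$.
\end{lemma}
\Proof
Add to $G=[a]\times[b]$ the {\em extra} cells $(a+i,\lceil ib/d \rceil)$ for $1 \le i \le d$, and let $\pi \in S_n$ be the resulting permutation.
The extra cells come last in the first order. The number of them in any interval $I \subseteq [b]$ of rows differs from $d|I|/b$ by at most one.

Fix $\tau \in S_k$. An occurrence with $t$ extra cells restricts on $G$ to an occurrence of the pattern of $\tau(1),\ldots,\tau(k-t)$.
By Lemma \ref{l:32}, the number of such occurrences is $O(d^tM_{k-t})=O((dk^2/(ab))^tM_k)$. Since $dk^2/(ab)=O(k^2n^{-3/4})$ is at most $1/2$,
the total over $t \ge 2$ is $O(k^4n^{-3/2})M_k=O(k^3/n)M_k$.

Next, fix an extra cell, say in row $y$, and let $N_y$ count the occurrences that use it and no other extra cell. As we just saw, $N_y=O(M_{k-1})$. Put
$$
\beta(y)=\binom{y-1}{\tau(k)-1}\binom{b-y}{k-\tau(k)}\Big/\binom{b-1}{k-1} \in [0,1]\;.
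$$
Exactly $\binom{a}{k-1}\binom{b-1}{k-1}\beta(y)$ of these occurrences use $k$ distinct rows and $k$ distinct columns.
Each occurrence is determined by the multisets of columns and rows of its cells in $G$, so the number of the others is at most
$$
\binom{a+k-2}{k-1}\binom{b+k-2}{k-1}-\binom{a}{k-1}\binom{b-1}{k-1}\;.
$$
If $k^2 \le \sqrt{n}$, both products are $(1+O(k^2/\sqrt{n}))M_{k-1}$. Thus, in all cases,
$$
N_y/M_{k-1}=\beta(y)+O(\min\{1,k^2/\sqrt{n}\})=\beta(y)+O(kn^{-1/4})\;.
$$
The function $\beta$ is unimodal, so each set $\{y:\beta(y)>\theta\}$ is an interval. Also $\sum_{y \in [b]}\beta(y)=\binom{b}{k}/\binom{b-1}{k-1}=b/k$.
Integrating over $\theta \in [0,1]$ shows that the sum of $\beta$ over the extra cells is within one of $d/k$.
Hence $(d/k+O(k))M_{k-1}$ occurrences have exactly one extra cell. Together with Lemma \ref{l:32} this gives
$$
N(\tau,\pi)=\left(1+\frac{kd}{ab}+O\left(\frac{k^3}{n}\right)\right)M_k\;.
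$$
On the other hand, $\binom{n}{k}/k!=(1+kd/(ab)+O(k^2/n))M_k$, and the lemma follows.
\qed

Theorem \ref{t:1} follows from Lemmas \ref{l:21} and \ref{l:33}.

\section{$\rho(n,4)$}

We regard functions on $S_4$ as vectors and write $R(\pi)=R(\cdot,\pi)$. The all-one vector is $\one$.
The proof of Lemma \ref{l:22} indicates which vector to aim for. We will find $\pi \in S_n$ with
\begin{equation}\label{e:target}
R(\pi)=\one-\frac{4}{5n}\,{\rm sign}(w)+o(1/n)\;.
\end{equation}
This proves Theorem \ref{t:2}, since $\frac{4}{5n}\binom{n}{4}/24=(1+o(1))n^3/720$.

Let $K(z_1,\ldots,z_4)$ be $24$ times the indicator vector of the pattern formed by four points of $[0,1]^2$, and zero if two of them share a coordinate.
An argument of $K$ may be a measure, which means that we integrate over that argument. For a probability measure $\mu$ put $R(\mu)=K(\mu,\mu,\mu,\mu)$.
The uniform measure $\lambda$ has $R(\lambda)=\one$.

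Let $L$ be the space of vectors of the form $\tau \mapsto \sum_s e(s,\tau(s))$, where $e$ is a real $4\times 4$ matrix whose entries sum to zero.
This is where the leading fluctuations of a random permutation lie \cite{evenzohar-2020,JNZ-2015}. With $b_s(x)=\binom{3}{s-1}x^{s-1}(1-x)^{4-s}$ and $z=(x,y)$,
the vector $\Psi(z)=K(z,\lambda,\lambda,\lambda)-\one$ has coordinates $4\sum_s b_s(x)b_{\tau(s)}(y)-1$, so it belongs to $L$.
The first lemma will let us correct errors in $L$ by adding a few points.

\begin{lemma}\label{l:41}
There is $\gamma>0$ such that for all large $d$, every vector in $L$ of norm at most $\gamma d$ is a sum of $d$ values of $\Psi$.
\end{lemma}
\Proof
The products $b_s(x)b_t(y)$ are linearly independent and sum to $1$, so the affine hull of the values of $\Psi$ is $L$.
Since $\Psi$ is continuous and $\int \Psi\,d\lambda=0$, their convex hull $H$ contains a neighborhood of $0$ in $L$.
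By Carath\'eodory's theorem and rounding of the coefficients, every point of $iH$ is within an absolute constant $C_0$ of a sum of $i$ values.

The partial derivatives of $\Psi$ at interior points span $L$. By the inverse function theorem, the sums of $\dim L$ values therefore cover some ball in $L$.
Adding copies of this ball, we find a fixed $j$ such that the sums of $j$ values cover a ball of radius $C_0$, with center $v$, say.
The sums of $d$ values then cover $v+(d-j)H$, which proves the lemma.
\qed

The next lemma passes from measures to permutations. Let $\adj(\tau)$ be the number of $s \in [3]$ with $|\tau(s+1)-\tau(s)|=1$.

\begin{lemma}\label{l:42}
Let $\mu=\mu_n$ be probability measures on $[0,1]^2$ with densities $p=p_n$, and put $F(x,y)=\mu([0,x]\times[0,y])-xy$. Suppose that
\begin{itemize}
\item[(i)] $1/2 \le p \le 2$, and $p$ has Lipschitz constant $O(n^{1/3})$;
\item[(ii)] $\|F\|_\infty=O(n^{-1/2})$, and $F$ has Lipschitz constant $O(n^{-1/6})$;
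\item[(iii)] $R(\mu)=\one+V/n+o(1/n)$ for a fixed vector $V$.
\end{itemize}
Then for every fixed $\ell \in L$ there are $\pi=\pi_n \in S_n$ with
$$
R(\pi)=\one+\frac{V+6\cdot\one-4\,\adj+\ell}{n}+o(1/n)\;.
$$
\end{lemma}
\Proof
Let $d=\lfloor n^{3/7} \rfloor$, $m=n-d$ and $g=\lfloor n^{2/5} \rfloor$. Divide $[0,1]^2$ into $g^2$ equal squares.
We sample independent points $Z_1,\ldots,Z_m$ with laws $\mu_1,\ldots,\mu_m$ as follows. For each square $B$, exactly $\lfloor m\mu(B) \rfloor$ of the points
are drawn from $\mu$ conditioned on $B$. The remaining {\em exceptional} points, at most $g^2=o(n)$ in number, are drawn from the common law that makes
$\sum_i \mu_i=m\mu$. Let $U$ be the average of $K$ over quadruples of distinct sample points. This is the vector $R$ of the permutation that they form.

When three arguments of $K$ are fixed points, it is a step function of the fourth, with at most $16$ rectangular steps.
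So replacing one probability measure in $K$ by another changes its value by at most a constant times their largest difference on an axis-parallel rectangle.
We use this repeatedly.

{\em The mean.} Expand $K(\mu,\mu,\mu,\mu)$ using $\mu=\frac{1}{m}\sum_i\mu_i$ and separate the terms with a repeated index. This gives
$$
\E[U]=R(\mu)+\frac{6}{m}\left(R(\mu)-\frac{1}{m}\sum_i K(\mu_i,\mu_i,\mu,\mu)\right)+O(m^{-2})\;.
$$
By (i), $p$ is constant on each square up to a factor $1+o(1)$. Hence, for a nonexceptional $i$, two independent points from $\mu_i$ are within $O(1/g)$ of each other
and form an inversion with probability $1/2+o(1)$. Since $\mu \to \lambda$, the average over $i$ tends to $24$ times the law of the following pattern:
take a uniform element of $S_3$ and replace a uniformly chosen entry by a pair, adjacent in both position and value, in random order.
Of the $36$ outcomes, exactly $\adj(\tau)$ produce $\tau$. The limit is thus $\frac{2}{3}\adj$, and
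$$
\E[U]=\one+(V+6\cdot\one-4\,\adj)/n+o(1/n)\;.
$$

{\em The fluctuations.} Use the orthogonal decomposition $U-\E[U]=\sum_{1 \le |I| \le 4}U_I$ of Hoeffding \cite{hoeffding-1948}, in which
$U_I=\sum_{J \subseteq I}(-1)^{|I \setminus J|}\E[U\,|\,Z_j,\,j \in J]$. Only quadruples containing $I$ contribute to $U_I$, so $U_I=O(n^{-|I|})$.
The terms with $|I| \ge 3$ therefore have total variance $O(n^{-3})$. For all but $o(n^2)$ pairs $I=\{i,j\}$, the two points are nonexceptional and their squares
lie in different rows and different columns. Then $K(Z_i,Z_j,\mu,\mu)$ is constant up to $O(1/g)$, so $U_I=o(n^{-2})$.
Hence the terms with $|I|=2$ have total variance $o(n^{-2})$.

Up to $O(n^{-2})$, the term $U_{\{i\}}$ is the centered version of $\frac{4}{m}(\Psi(Z_i)+\Delta(Z_i))$, where $\Delta(z)=K(z,\mu,\mu,\mu)-K(z,\lambda,\lambda,\lambda)$.
The vector $\Delta(z)$ is a sum of three integrals of $K(z,\mu-\lambda,z_3,z_4)$ over points $z_3,z_4$ with bounded densities.
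The integrand is a bounded linear combination of values of $F$, taken at points whose coordinates are $0$, $1$, or coordinates of $z,z_3,z_4$.
Its coefficients depend only on the relative order of these three points. As $z$ moves within a square, this order does not change, except for a set of
$(z_3,z_4)$ of measure $O(1/g)$. By (ii), it follows that $\Delta=O(n^{-1/2})$ and that $\Delta$ varies by $O(n^{-1/6}/g)=o(n^{-1/2})$ on each square.
So the terms $\frac{4}{m}\Delta(Z_i)$ have total variance $o(n^{-2})$. What is left is
$$
\xi=\frac{4}{m}\sum_i\left(\Psi(Z_i)-\E[\Psi(Z_i)]\right) \in L\;, \qquad \E\|\xi\|^2=O\left(\frac{1}{ng^2}+\frac{g^2}{n^2}\right)=O(n^{-6/5})\;.
$$
By Chebyshev's inequality, with probability tending to one we have $\xi=o(d/n)$ and $U=\E[U]+\xi+o(1/n)$.
Also with probability tending to one, the empirical measure of the sample differs from $\lambda$ by $O(\sqrt{\log n/n})$ on every rectangle.
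This follows from (ii) and the Chernoff bound, applied to the rectangles with corners in $\frac{1}{n}\mathbb{Z}^2$. Fix a sample with these properties.

{\em The correction.} Add $d$ points $z_1,\ldots,z_d$, keeping all coordinates distinct, and let $\pi \in S_n$ be the permutation obtained.
Quadruples with two or more new points form a fraction $O(d^2/n^2)=o(1/n)$ of all quadruples.
The average of $K$ over quadruples consisting of $z_j$ and three old points is $\one+\Psi(z_j)+O(\sqrt{\log n/n})$.
As $U-\one=o(d/n)$ and $d\sqrt{\log n/n}=o(1)$, we obtain, uniformly in the new points,
$$
R(\pi)=U+\frac{4}{n}\sum_{j=1}^d\Psi(z_j)+o(1/n)\;.
$$
The vector $(\ell-n\xi)/4$ lies in $L$ and has norm $o(d)$. By Lemma \ref{l:41} we can make $\sum_j\Psi(z_j)$ equal to it,
and an arbitrarily small perturbation makes the coordinates distinct.
\qed

We now construct the measure.
\begin{lemma}\label{l:43}
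There are measures that satisfy (i)--(iii) of Lemma \ref{l:42} for all large $n$, with
$V+6\cdot\one-4\,\adj+\frac{4}{5}{\rm sign}(w) \in L$.
\end{lemma}
\Proof
In this proof $\pi$ denotes the usual constant. Let $\omega=2\pi\lfloor n^{1/3} \rfloor$, $\delta=1/\omega$ and $\epsilon=1/(12\sqrt{n})$.
Note that $\epsilon^2$ and $\delta^3$ both have order $1/n$. Put
$$
S(x)=\cos \omega x-\cos 2\omega x\;, \qquad \psi(x)=2\pi\sin 2\pi x\;.
$$
Then $S(0)=S(1)=0$, and $S$ has mean $0$ and mean square $1$ on each period. Define $p=1+f_1+f_2+f_3+f_4$, where
$$
f_1=\epsilon S'(x)\psi(y)\;, \quad f_2=\epsilon\psi(x)S'(y)\;, \quad f_3=-\tfrac{1}{10}S(x)S(y)\;, \quad f_4=-\tfrac{3}{4}f_1f_2\;.
$$
For large $n$, each $f_i$ has integral zero. We have $|f_3| \le 2/5$, the other three tend to zero uniformly, and all have gradient $O(\omega)$. So (i) holds.
The contribution of $f_1$ and $f_2$ to $F$ is $O(\epsilon)$, that of $f_3$ is $O(\delta^2)$, and that of $f_4$ is $O(\epsilon^2)$.
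The corresponding gradients obey the same bounds multiplied by $\omega$. So (ii) holds.

Let $X_1<\cdots<X_4$ and $Y_1<\cdots<Y_4$ be independent lists of uniform order statistics. The coordinate of $R(\mu)$ at $\tau$ is
\begin{equation}\label{e:expand}
\E\prod_{s=1}^4 p(X_s,Y_{\tau(s)})\;.
\end{equation}
When we expand the product, each term is an expectation over $X$ times an expectation over $Y$. We use three facts about such expectations.

(a) Call a factor {\em oscillating} if it is $S$ or $\delta S'$ times a fixed smooth function. Its integral over any interval is $O(\delta)$.
Suppose that $j$ of the four variables carry oscillating factors and the others carry bounded factors. We can choose $\lceil j/2 \rceil$ of the former with no two indices consecutive.
Integrating over them first, with the other variables fixed, shows that the expectation is $O(\delta^{\lceil j/2 \rceil})$.

(b) For a fixed smooth $q$, integration by parts gives $\int_0^1 Sq=O(\delta^2)$ and $\int_0^1 S'q=-\int_0^1 Sq'=O(\delta^2)$.

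(c) If $G$ is smooth with $G(0)=G(1)=0$ and $q(x,x')$ is a polynomial, then two integrations by parts give
$$
\iint_{x<x'}G'(x)G'(x')\,q=\frac{1}{2}\int_0^1 G(x)^2(\partial_1q-\partial_2q)(x,x)\,dx+\iint_{x<x'}G(x)G(x')\,\partial_1\partial_2q\;.
$$

{\em Negligible terms.} Since $\epsilon\omega=O(\delta^{1/2})$, fact (a) bounds a term of (\ref{e:expand}) with $n_i$ factors $f_i$ by $O(\delta^\kappa)$, where
$$
\kappa=\frac{n_1+n_2}{2}+n_4+\left\lceil\frac{n_1+n_3+n_4}{2}\right\rceil+\left\lceil\frac{n_2+n_3+n_4}{2}\right\rceil \ge n_1+n_2+n_3+2n_4\;.
$$
If $n_1+n_2+n_3+2n_4 \ge 3$, then $\kappa>3$ except for the types $f_1f_2f_3$ and $f_3f_4$.
By (b), the terms of types $f_1$, $f_2$, $f_3$, $f_4$ and $f_1f_2$ are $O(\epsilon\delta^2)$. By (a) and (b), so are those of types $f_1f_3$ and $f_2f_3$.
Fact (c) with $G(x)=\int_0^xS=O(\delta)$ bounds the type $f_3f_3$ by $O(\delta^4)$. All of these are $o(1/n)$.
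Besides the constant term, only the types $f_1f_1$, $f_2f_2$, $f_1f_2f_3$ and $f_3f_4$ remain.

{\em The types $f_1f_1$ and $f_2f_2$.} For $s \ne t$ let $A(s,t)=\lim_n \E[S'(X_s)S'(X_t)]$, which exists by (c), and let $B(s,t)=\E[\psi(X_s)\psi(X_t)]$.
These two types contribute
\begin{equation}\label{e:quad}
\epsilon^2\sum_{s<t}\left(A(s,t)B(\tau(s),\tau(t))+B(s,t)A(\tau(s),\tau(t))\right)+o(1/n)\;.
\end{equation}
Consider the three pairings $P=12|34,\ 13|24,\ 14|23$, and let $\alpha_P$ and $\beta_P$ be the sums of $A$ and of $B$ over the two pairs of $P$.
The corresponding sums of the densities of $(X_s,X_t)$ on $x<x'$ are
$$
12x^2+12(1-x')^2\;, \qquad 24(x'-x)(1-x'+x)\;, \qquad 12(x'-x)^2+24x(1-x')\;.
$$
With $I=\int G$ and $J=\int G^2$, fact (c) gives for these three polynomials the values $12J$, $24I^2-24J$ and $12J-24I^2$.
Taking $G=S$ and $G=1-\cos 2\pi x$ yields
$$
\alpha=(12,-24,12)\;, \qquad \beta=(18,-12,-6)\;.
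$$
A function on the pairs of $[4]$ that takes opposite values on complementary pairs has the form $g_s+g_t$ with $\sum_s g_s=0$.
So for $\{s,t\} \in P$ we may write $A(s,t)=\alpha_P/2+g_s+g_t$ and $B(s,t)=\beta_P/2+h_s+h_t$, with $\sum_s g_s=\sum_s h_s=0$.
In (\ref{e:quad}) the mixed products cancel between complementary pairs, and
$\sum_{s<t}(g_s+g_t)(h_{\tau(s)}+h_{\tau(t)})=2\sum_s g_sh_{\tau(s)}$ defines a vector in $L$.
Hence, modulo $L$, these types contribute to $V$ the vector
$$
Q(\tau)=\frac{1}{288}\sum_P\left(\alpha_P\beta_{\tau(P)}+\beta_P\alpha_{\tau(P)}\right)\;.
$$

{\em The types $f_1f_2f_3$ and $f_3f_4$.} We compute the limit of $\E[S(X_s)S'(X_t)\psi(X_u)]$, where $t,u \ne s$ and $u=t$ is allowed.
Integrate first over $X_t$, with $X_0=0$ and $X_5=1$. If $u \ne t$, this replaces $S'(X_t)$ by $S(X_{t+1})-S(X_{t-1})$.
If $u=t$, it gives the same difference for the function $S\psi$, up to $O(\delta)$.
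As $S \to 0$ and $S^2 \to 1$ weakly, the limit is zero unless $s=t\pm1$, in which case it is
$$
24(s-t)\int_{0<x_1<x_2<x_3<1}\psi(x_{u'})\,dx\;.
$$
Here $u' \in [3]$ is the rank of $u$ after the consecutive indices $s$ and $t$ are identified. The integral equals $1/2$, $0$, $-1/2$ for $u'=1,2,3$.
The limit is therefore $12c(s,t,u)$, where $c(s,t,u)=(s-t)(2-u')$ if $|s-t|=1$, and $c(s,t,u)=0$ otherwise.
Place $f_3$ at index $s$, and either $f_1$ at $t$ and $f_2$ at $u$, or $f_4$ at $t$. Since $144\epsilon^2=1/n$, these types contribute
$-\frac{1}{10}(D-\frac{3}{4}W)$ to $V$, where
$$
D(\tau)=\sum_{s,t,u\ {\rm distinct}}c(s,t,u)\,c(\tau(s),\tau(u),\tau(t))\;, \qquad
W(\tau)=\sum_{s \ne t}c(s,t,t)\,c(\tau(s),\tau(t),\tau(t))\;.
$$

This proves (iii), with $V \equiv Q-\frac{1}{10}(D-\frac{3}{4}W)$ modulo $L$. Finally, let $\chi=(1,-1,-1,1)$ and
$\Lambda(\tau)=\frac{1}{4}\sum_s\chi_s\chi_{\tau(s)}$, so that $\Lambda \in L$.
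The functions $w,\adj,Q,D,W,\Lambda$ are invariant under reversing, complementing and inverting $\tau$.
These operations have seven orbits on $S_4$, and Figure \ref{f:1} gives the values on each orbit. Column by column, we find that
$$
Q-\tfrac{1}{10}\left(D-\tfrac{3}{4}W\right)+6\cdot\one-4\,\adj+\tfrac{19}{10}\Lambda=-\tfrac{4}{5}\,{\rm sign}(w)\;,
$$
which completes the proof.
\qed

\begin{figure}[t]
$$
\begin{array}{c||r|r|r|r|r|r|r}
\tau & 1234 & 2143 & 1243 & 1324 & 2413 & 1342 & 1432\\
\mbox{orbit size} & 2 & 2 & 4 & 2 & 2 & 8 & 4\\
\hline
w & 3 & 3 & 1 & 1 & 1 & -1 & -3\\
\adj & 3 & 2 & 2 & 1 & 0 & 1 & 2\\
Q & 3 & 3 & 3/2 & -9/2 & -9/2 & -3/2 & 3\\
D & 0 & -4 & 3 & 2 & 4 & -3 & 2\\
W & 4 & -4 & 0 & 0 & 0 & 0 & 0\\
\Lambda & 1 & -1 & 0 & 1 & -1 & 0 & 0
\end{array}
$$
\caption{The functions on $S_4$ used in Lemmas \ref{l:22} and \ref{l:43}.}
\label{f:1}
\end{figure}

Lemmas \ref{l:42} and \ref{l:43} give permutations satisfying (\ref{e:target}). Together with Lemma \ref{l:22}, this proves Theorem \ref{t:2}.

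\section{Open problems}

Theorem \ref{t:1} determines the dependence of $\eta(n,k)$ on $n$, but its two bounds differ by a factor of order $\sqrt{k}$.
In particular, we do not know whether $\eta(n,k) \to 0$ whenever $k=o(n^{2/5})$.

By Theorem \ref{t:2}, $n\,\eta(n,4) \to 4/5$. Does $n\,\eta(n,k)$ converge for each fixed $k \ge 5$, and if so, to what value?

Unlike the permutations of Section 3, those of Section 4 are found by random sampling. An explicit family attaining the constant $1/720$ remains to be found.

\end{document}
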